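\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\curl}{curl}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{\bf The Critical Dissipation for Local Smoothing of the 3D Hypodissipative Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the 3D Navier-Stokes equations with dissipation $(-\Delta)^s$, $0<s<1$, have the local-in-space smoothing property if and only if $s\ge\frac34$. For $s<\frac34$ there are smooth data of arbitrarily small energy for which every Leray-Hopf solution is unbounded near each point of a line at the initial time. For $s\ge\frac34$, the endpoint included, the theorem of Jia-\v{S}ver\'ak \cite{JS} holds for data of any energy. We also find the optimal dependence of the smoothing time on the energy.
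\end{abstract}

\section{Introduction}

We study the Cauchy problem for the unforced hypodissipative Navier-Stokes equations on $\R^3$:
\begin{equation}\label{FNS}
({\rm FNS})\ \left\{
\begin{aligned}
&\partial_tu+\Lambda^{2s}u+u\cdot\nabla u+\nabla p=0,\\
&\nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
where $0<s<1$, $\Lambda=(-\Delta)^{1/2}$, and $u_0\in L^2(\R^3)$ is divergence free. Suppose that $u_0$ is regular near some point. Does the solution stay regular near that point for a short time? For $s=1$ this question was raised and answered affirmatively by Jia-\v{S}ver\'ak \cite{JS}. Our purpose is to settle it for all $0<s<1$.

We begin with the case $s=1$. Global weak solutions go back to Leray \cite{Le}, and their local regularity theory to Caffarelli-Kohn-Nirenberg \cite{CKN}. Jia-\v{S}ver\'ak proved local smoothing for data locally in $L^m$, $m>3$, and used it to construct large self-similar solutions. Tao \cite{Ta} obtained related localisation estimates and applied them to smooth data of finite energy. The case $m=3$ is due to Barker-Prange \cite{BP} and Kang-Miura-Tsai \cite{KMT1}, and explicit smoothing times are given in \cite{KMT1,KMT2}.

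Much less is known when $s<1$. For $s>\frac34$, Tang-Yu \cite{TY} constructed suitable weak solutions and proved their partial regularity. Ren-Wang-Wu \cite{RWW} extended the partial regularity to $s=\frac34$. Kwon-O\.za\'nski \cite{KO} estimated higher derivatives for $s>\frac34$, and Li \cite{Li} treated data of uniformly local energy. As pointed out in \cite{KO}, the energy does not control the cubic energy flux when $s<\frac34$, and even the existence of suitable weak solutions is unclear when $s\le\frac34$. The negative results known to us for small $s$, such as non-uniqueness \cite{CDD,De} and norm inflation \cite{TX}, do not decide whether local smoothing survives.

We shall use three notions of solution. Fix a mollifier $\eta_\kappa\ge0$ supported in $B_\kappa$.

\begin{Definition}
(i) A \emph{Leray-Hopf solution} is a weak solution $u\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^s)$ of (\ref{FNS}), weakly continuous in $L^2$, with $\|u(t)\|_2^2+2\int_0^t\|\Lambda^su\|_2^2\le\|u_0\|_2^2$ for all $t>0$.

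(ii) For $s\ge\frac34$, it is a \emph{suitable weak solution} if, with $b=u$ and $p=R_iR_j(b_iu_j)$,
\begin{align}\label{LEI}
\int|u(t)|^2\psi(t)&+2\int_0^t\langle\Lambda^su,\Lambda^s(\psi u)\rangle\nonumber\\
&\le\int|u_0|^2\psi(0)+\int_0^t\!\!\int\Big[|u|^2\partial_t\psi+(|u|^2b+2pu)\cdot\nabla\psi\Big]
\end{align}
for all $t>0$ and all $0\le\psi\in C_c^\infty(\R^3\times[0,\infty))$. Here $R_i$ are the Riesz transforms.

(iii) For $s\ge\frac34$, let $u^\kappa$ solve (\ref{FNS}) with $u\cdot\nabla u$ replaced by $(\eta_\kappa*u)\cdot\nabla u$. We call $u$ a \emph{Leray solution} if $u^{\kappa_j}(t)\rightharpoonup u(t)$ in $L^2$ for all $t$, along some sequence $\kappa_j\to0$.
\end{Definition}

Inequality (\ref{LEI}) is the local energy inequality of \cite{TY,KO}, written without the Caffarelli-Silvestre extension. By Leray's argument, Leray solutions exist for every datum and are Leray-Hopf solutions. We say that $u$ is \emph{bounded near} $(x,0)$ if $u\in L^\infty(B_\sigma(x)\times(0,\sigma))$ for some $\sigma>0$. Our main results are the following.

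\begin{Theorem}\label{thm:fail}
Let $0<s<\frac34$. There is a divergence free $u_0\in C^\infty(\R^3)\cap L^2(\R^3)$, with $\|u_0\|_2$ as small as we please, such that no Leray-Hopf solution with datum $u_0$ is bounded near $(x,0)$, for any $x$ on the $x_3$-axis.
\end{Theorem}

\begin{Theorem}\label{thm:hold}
Let $\frac34\le s<1$ and $u_0\in L^2(\R^3)\cap L^m(B_2)$, where $\frac3{2s-1}\le m\le\infty$, and $m>6$ if $s=\frac34$. There is $T=T(u_0)>0$ such that every suitable weak solution and every Leray solution with datum $u_0$ satisfies
\begin{equation}\label{smooth}
\|u(t)\|_{L^\infty(B_1)}\le t^{-1+\frac1{2s}},\qquad 0<t\le T.
\end{equation}
If $m=\infty$, then $u$ is bounded in $B_1\times(0,T)$.
\end{Theorem}

\begin{Remark}
Together these theorems give an exact threshold: every smooth datum of finite energy has a Leray-Hopf solution that is bounded near each point of $\R^3\times\{0\}$ if and only if $s\ge\frac34$.

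The datum in Theorem \ref{thm:fail} is smooth but not uniformly so at spatial infinity, and the singularities occur at $t=0$. We make no claim about blow-up from Schwartz data. The phenomenon also differs from the instantaneous blow-up in \cite{CDP}, where particular solutions violating the energy inequality branch off a smooth one. Here all Leray-Hopf solutions are singular.
\end{Remark}

\begin{Theorem}\label{thm:time}
i) Let $\frac34<s<1$. There is $\varepsilon=\varepsilon(s)>0$ such that, if $\|u_0\|_{L^{3/(2s-1)}(B_2)}\le\varepsilon$ and $\|u_0\|_2^2\le E$, then (\ref{smooth}) holds with $T=(\varepsilon/E)^{\frac{2s}{4s-3}}$.

ii) Let $\frac34\le s<1$. There are constants $c,C>0$ and, for all small $r>0$, global smooth solutions $u^r$ of (\ref{FNS}) and points $(x_r,t_r)$ such that $u^r(0)\to0$ in $C^\infty(\overline{B_2})$ as $r\to0$, and
\[
\|u^r(0)\|_2^2\le Cr^{3-4s},\qquad x_r\in B_1,\qquad 0<t_r\le Cr^{2s},\qquad |u^r(x_r,t_r)|\ge c/t_r .
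\]
\end{Theorem}

\begin{Remark}
Hence the time in i) is optimal up to a constant. At $s=\frac34$ the time in Theorem \ref{thm:hold} cannot be bounded below in terms of the energy and of local norms of $u_0$ in $B_2$.
\end{Remark}

The theorems will be deduced from two propositions. To state the first, write $\rho=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. We regard a function $\xi(\rho,z)$ also as a function of $X=(X_\perp,z)\in\R^4\times\R$, with $\rho=|X_\perp|$. Let $\cC_0$ be the set of such functions that are nonnegative and lie in $C_c^\infty(\R^5)$. Let $u[\xi]$ be the divergence free field in $L^2(\R^3)$ with vorticity $\xi\,(-x_2,x_1,0)$. Fix $0\ne h\in\cC_0$, supported in the unit ball, with $\|h\|_{L^1(\R^5)}\le\frac12$ and $h\le\frac12$, and set
\[
\xi_{V,r,d}(\rho,z)=\frac V{r^2}\,h\Big(\frac\rho r,\frac{z+d}r\Big).
\]
This is a vortex ring of size $r$ and speed of order $V$, placed at distance $d$ below the origin.

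\begin{Proposition}\label{prop:ring}
Let $0<s<1$, $\xi^b\in\cC_0$, $d\ge3$ and $0<\sigma\le1$. There are $A,K\ge1$ and $\delta\in(0,1)$ with the following property. If
\begin{equation}\label{param}
r\le K^{-1},\qquad V\min\{r,r^{2s}\}\ge K,\qquad Vr^3\le1,
\end{equation}
then (\ref{FNS}) has a global smooth solution with datum $u[\xi^b+\xi_{V,r,d}]$, and $|u(x,t)|>\delta V$ for some $x\in B_\sigma$ and $t\in[\delta/V,A/V]$.
\end{Proposition}

\begin{Proposition}\label{prop:reg}
Let $\frac34\le s<1$, $q=\frac6{3+2s}$ and $\varphi=(1+|x|^2)^{-1/2}$. There are $\delta_0,C_0>0$ with the following property. Let $u$ be a suitable weak solution or a Leray solution with datum $u_0=w_0+U$, where $U\in H^\infty$ is divergence free and
\begin{equation}\label{small}
\|\varphi w_0\|_2+\|U\|_\infty+\|\nabla U\|_{2q}+\|\Lambda^{2s+1}U\|_2\le\delta\le\delta_0 .
\end{equation}
Then $\fint_{B_r}|u(t)|^2\le C_0^2\delta^2$ for $t=1$ and all dyadic $r\le1$. If moreover $|u_0|\le\delta$ in $B_1$, this holds for all $0<t\le1$.
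\end{Proposition}

\begin{Remark}
Let us explain the threshold and the origin of the tools. A ring of size $r$ lives for a time $r^{2s}$. It therefore covers a unit distance if $V\sim r^{-2s}$, and its energy is then $V^2r^3\sim r^{3-4s}$. For $s=1$, heuristics of this kind appear in \cite{Ta}. The difficulty is that the journey takes $1/r$ turnover times, far beyond the reach of a perturbation argument. We use the sign of the vorticity instead. The formula of Lamb \cite{La} for the centre of impulse (see also Saffman \cite{Sa}) can be localised, and for $\xi\ge0$ the resulting flux is bounded below by the local energy, up to small errors. Other monotone moments of axisymmetric flows were used by Choi-Jeong \cite{CJ}.

For Proposition \ref{prop:reg} we combine the weight $|x|^{-2}$ of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} (see also \cite{BKT}) with the induction over scales of \cite{CKN}. At $s=\frac34$ the weighted energy is scale invariant and need not be small. Subtracting the smooth field $U$ restores smallness.
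\end{Remark}

Section 2 collects notation and two lemmas on axisymmetric flows. Section 3 derives the theorems from the two propositions, which are proved in Sections 4 and 5.

\section{Notations and some technical lemmas}

We write $H^\infty=\bigcap_kH^k$, and $\mathbb P$ for the Leray projection. For a field on $\R^3$, $u_\perp=(u_1,u_2)$, and $u_\rho$ is the radial component. Norms and integrals of $\xi$ and $\phi$ below are taken in $\R^5$, and those of velocities in $\R^3$.

We use the familiar lifting to five dimensions, see for instance \cite{KNSS}. Put $J\xi=\xi\,(-x_2,x_1,0)$. Then
\begin{equation}\label{J}
\int_{\R^3}J\xi\cdot J\zeta\,dx=\frac1\pi\int_{\R^5}\xi\zeta\,dX,\qquad \Delta_{\R^3}J\xi=J\Delta_{\R^5}\xi .
\end{equation}
Thus $\sqrt\pi J$ is a unitary map onto the axisymmetric azimuthal fields, and it intertwines the two heat semigroups. It therefore intertwines all functions of the Laplacians, including $\Lambda^{2s}$, and preserves each $H^k$.

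Let $\cC$ be the set of functions $0\le\xi(\rho,z)\in H^\infty(\R^5)\cap L^1(\R^5)$. For $\xi\in\cC$ let $\phi=\frac1{8\pi^2}|X|^{-3}*\xi$, so that $-\Delta\phi=\xi$. Since $\hat\xi$ is bounded and $|k|^{-2}\in L^2_{\rm loc}(\R^5)$, we have $\phi\in H^\infty$. Hence $u=u[\xi]=\curl J\phi\in H^\infty$, that is,
\begin{equation}\label{BS}
u_\rho=-\rho\,\partial_z\phi,\qquad u_3=2\phi+\rho\,\partial_\rho\phi .
\end{equation}
In particular,
\begin{equation}\label{zero}
\int\xi\,\frac{u_\rho}\rho\,dX=\int\Delta\phi\,\partial_z\phi\,dX=0 .
\end{equation}
Bounds related to a) below can be found in \cite{FS}.

\begin{Lemma}\label{lem:static}
Let $\xi\in\cC$ satisfy $\|\xi\|_1\le Vr^3$ and $\|\xi\|_\infty\le Vr^{-2}$, and let $u=u[\xi]$. Then, with an absolute constant $C$:

a) $|u|\le CV(1+\rho/r)^{-1/2}$ and $|u_\rho/\rho|\le CV/r$;

b) $\|u\|_2^2\le C\|\xi\|_1^{7/5}\|\xi\|_\infty^{3/5}\le CV^2r^3$ and $\|\nabla u\|_2^2\le CV^2r$;

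c) $\int_{\{|u|\le\delta V\}}|u|^2\le C\delta V^2r^3$ for every $\delta>0$;

d) $\|\chi u-u[\chi\xi]\|_2\le C\|\nabla\chi\|_\infty Vr^{5/2}$ if $\chi(\rho,z)\ge0$ is smooth and bounded with all its derivatives;

e) $\int(2u_3^2-|u_\perp|^2)\ge\frac12\int|u|^2$.
\end{Lemma}

\pf{Proof.} By scaling we may take $V=r=1$.

a) Let $\mu(\ell)$ be the integral of $\xi$ over the ball of radius $\ell$ about $X$. For $\ell\le\rho$ this ball has at least $c(\rho/\ell)^3$ disjoint images under rotations of $\R^4$. Hence $\mu(\ell)\le C\min\{\ell^5,(\ell/\rho)^3,1\}$, and
\[
\phi+|\nabla\phi|\le C\int_0^\infty\mu(\ell)(\ell^{-4}+\ell^{-5})\,d\ell\le C(1+\rho)^{-3/2}.
\]
For $\rho\ge1$ we have split the integral at $\rho^{-3/2}$ and at $\rho$. Now use (\ref{BS}).

b) By (\ref{J}), $\pi\|u\|_2^2=\int\phi\xi$ and $\pi\|\nabla u\|_2^2=\|\xi\|_2^2$. Moreover $\|\phi\|_\infty\le C\|\xi\|_1^{2/5}\|\xi\|_\infty^{3/5}$.

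c) Let $G(\rho,z)=\int_\rho^\infty\xi(\rho',z)\rho'\,d\rho'$. Then $\|G\|_{L^1(\R^3)}=\|\xi\|_1/2\pi$ and $\curl(Ge_3)=J\xi$. Comparing Fourier transforms gives $u=\mathbb P(Ge_3)$. The weak $(1,1)$ bound for $\mathbb P$, applied to mollifications of $G$, yields $|\{|u|>\lambda\}|\le C/\lambda$. Multiply by $2\lambda$ and integrate over $0<\lambda<\delta$.

d) The weak $L^1$ bound and b) give $\|u\|_{6/5}\le C$. The field $\chi u-u[\chi\xi]$ has curl $\nabla\chi\times u$ and divergence $\nabla\chi\cdot u$. The claim follows from the embedding $L^{6/5}\subset\dot H^{-1}$.

e) The fundamental solution of $\Delta^2$ in $\R^5$ is $(16\pi^2|X|)^{-1}$. Therefore $\|\partial_z\phi\|_2^2=\int\xi\,(N*\xi)$, where
\[
N=-\partial_z^2\frac1{16\pi^2|X|}=\frac1{16\pi^2}\Big(\frac1{|X|^3}-\frac{3z^2}{|X|^5}\Big)\le\frac12\cdot\frac1{8\pi^2|X|^3}.
\]
As $\xi\ge0$, we get $\pi\|u_\perp\|_2^2=\|\partial_z\phi\|_2^2\le\frac12\int\phi\xi=\frac\pi2\|u\|_2^2$. Finally, $2u_3^2-|u_\perp|^2=2|u|^2-3|u_\perp|^2$.
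\qed

The next lemma adapts the classical argument of Ukhovskii-Yudovich \cite{UY}. For an axisymmetric field $u$ we set
\[
L_u\Psi=u_\rho\partial_\rho\Psi+u_3\partial_z\Psi+2\frac{u_\rho}\rho\Psi .
\]

\begin{Lemma}\label{lem:dyn}
Let $\xi_1^0,\xi_2^0\in\cC_0$. Then (\ref{FNS}) has a solution $u\in C^\infty([0,\infty);H^\infty)$ with datum $u[\xi_1^0+\xi_2^0]$. It has the form $u=u[\xi_1]+u[\xi_2]$, where $\xi_i(t)\in\cC$, $\xi_i(0)=\xi_i^0$, and $\omega_i=J\xi_i$ solves
\begin{equation}\label{vort}
\partial_t\omega_i+\Lambda^{2s}\omega_i=\curl(u\times\omega_i).
\end{equation}
Moreover $\|\xi_i(t)\|_\infty\le\|\xi_i^0\|_\infty$, the norm $\|\xi_1+\xi_2\|_1$ is constant, and
\begin{equation}\label{weak}
\frac d{dt}\int\Psi\xi_i=\int\xi_i\,(L_u\Psi-\Lambda^{2s}\Psi)
\end{equation}
whenever $\Psi(\rho,z)$ is smooth and bounded with all its derivatives.
\end{Lemma}

\pf{Proof.} The dissipation has the good sign in every $H^k$ estimate. So, as for the Euler equations \cite[Chapter 3]{MB}, there is a unique local solution in $H^\infty$, and it continues as long as $\int_0^t\|\curl u\|_\infty$ is finite. By uniqueness it is axisymmetric without swirl.

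Let $\omega_i$ solve the linear equation $\partial_t\omega_i+\Lambda^{2s}\omega_i+u\cdot\nabla\omega_i=\omega_i\cdot\nabla u$ with datum $J\xi_i^0$. By uniqueness again, $\omega_1+\omega_2=\curl u$ and $\omega_i=J\xi_i$ with $\xi_i\in H^\infty(\R^5)$. Thus (\ref{vort}) holds, and it reads
\[
\partial_t\xi_i+u_\rho\partial_\rho\xi_i+u_3\partial_z\xi_i+\Lambda^{2s}\xi_i=0\quad\hbox{in }\R^5 .
\]
The maximum principle gives $0\le\xi_i\le\|\xi_i^0\|_\infty$.

The drift is bounded, and so is its divergence $2u_\rho/\rho$ in $\R^5$. Test the equation with $\Psi_R=(1+|X|^2/R^2)^{-(5+2s)/2}$, which satisfies $|\nabla\Psi_R|+|\Lambda^{2s}\Psi_R|\le C\Psi_R$ for $R\ge1$. Gronwall's inequality and $R\to\infty$ show that $\|\xi_i\|_1$ is locally bounded in time. A cut-off argument then gives (\ref{weak}). Taking $\Psi=1$ and using (\ref{zero}), we see that $\|\xi_1+\xi_2\|_1$ is constant.

By Lemma \ref{lem:static} a), $u_\rho/\rho$ is now bounded uniformly in time. For $\omega=\curl u$ we have $\omega\cdot\nabla u=(u_\rho/\rho)\omega$, so the maximum principle shows that $\|\omega\|_\infty$ grows at most exponentially. Hence the solution is global.
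\qed

\section{Proof of Theorems \ref{thm:fail}, \ref{thm:hold} and \ref{thm:time}}

Here we take Propositions \ref{prop:ring} and \ref{prop:reg} for granted. Put $c_0=\|u[h]\|_2^2>0$. By scaling and (\ref{BS}),
\begin{equation}\label{ringnorm}
\|u[\xi_{V,r,d}]\|_2^2=c_0V^2r^3,\qquad \|u[\xi_{V,r,d}]\|_{C^k(\overline{B_{d-2}})}\le C_{k,d}\,Vr^3\quad(r\le1).
\end{equation}

\pf{Proof of Theorem \ref{thm:fail}:} Give $L^2\cap C^\infty(\R^3)$ the Fr\'echet topology of convergence in $L^2$ and in $C^\infty_{\rm loc}$. Let $Y$ be the closure of $\{u[\xi]:\xi\in\cC_0\}$. It is a complete metric space and contains $0$. For a rational point $a$ of the axis and $k\in\mathbb N$, let $F_{a,k}$ be the set of $u_0\in Y$ admitting a Leray-Hopf solution with $|u|\le k$ a.e.\ in $B_{1/k}(a)\times(0,1/k)$.

The set $F_{a,k}$ is closed. Indeed, let $u_0^j\to u_0$ in $L^2$, with corresponding solutions $u^j$. By the energy inequality and the Aubin-Lions lemma, a subsequence converges in $L^2_{\rm loc}(\R^3\times[0,\infty))$, and weakly in $L^2$ at each time. The limit is a Leray-Hopf solution with datum $u_0$, and it obeys the same bound.

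Next we show that $F_{a,k}$ has empty interior. After a translation, $a=0$. Any nonempty open subset $O$ of $Y$ contains a field $u[\xi^b]$ with $\xi^b\in\cC_0$. Take $V=\varepsilon r^{-3/2}$. By (\ref{ringnorm}) we can fix $\varepsilon$ small and $d$ large so that $u_0=u[\xi^b+\xi_{V,r,d}]\in O$ for all small $r$. Since $s<\frac34$,
\[
V\min\{r,r^{2s}\}\to\infty\quad\hbox{and}\quad Vr^3\to0\qquad\hbox{as }r\to0 .
\]
Apply Proposition \ref{prop:ring} with $\sigma=1/k$, and take $r$ so small that also $\delta V>k$ and $A/V<1/k$. Then the smooth solution with datum $u_0$ has $|u|>k$ on a nonempty open subset of $B_{1/k}\times(0,1/k)$. This solution lies in $C^\infty([0,\infty);H^\infty)$. By the usual relative energy argument (weak-strong uniqueness), it is the only Leray-Hopf solution with this datum. Hence $u_0\in O\setminus F_{a,k}$.

By Baire's theorem, the complement of $\bigcup F_{a,k}$ is dense in $Y$. Each of its elements has the required property, and it has elements arbitrarily close to $0$.
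\qed

\pf{Proof of Theorem \ref{thm:hold}:} Fix $\delta\le\delta_0$ with $C_0\delta\le1$. For $x_0\in B_1$ and $\lambda>0$ consider
\[
u_\lambda(x,t)=\lambda^{2s-1}u(x_0+\lambda x,\lambda^{2s}t),
\]
which is a solution of the same kind as $u$. Let $U=\eta_\nu*u_0$ and $w_0=u_0-U$, and rescale these fields in the same way. Then
\begin{equation}\label{scaled}
\|\varphi w_{0,\lambda}\|_2^2=\lambda^{4s-3}\int\frac{|w_0(y)|^2}{\lambda^2+|y-x_0|^2}\,dy .
\end{equation}

For $s>\frac34$ put $m_0=\frac3{2s-1}$. The function $(\lambda^2+|y|^2)^{-1}$ has norm $C\lambda^{3-4s}$ in $L^{m_0/(m_0-2)}(\R^3)$. For $s=\frac34$ choose a finite $m_0\in(6,m]$, so that $|y|^{-2}\in L^{m_0/(m_0-2)}(B_{1/2})$. In both cases, splitting the integral at $|y-x_0|=\frac12$ gives
\begin{equation}\label{split}
\|\varphi w_{0,\lambda}\|_2^2\le C\|w_0\|_{L^{m_0}(B_{3/2})}^2+4\lambda^{4s-3}\|w_0\|_2^2 .
\end{equation}
We fix $\nu$ so small that the right side is at most $\delta^2/4$ for all $\lambda\le1$.

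The other three terms in (\ref{small}) for $U_\lambda$ are
\[
\lambda^{2s-1}\|U\|_\infty+\lambda^{\frac{6s-3}4}\|\nabla U\|_{2q}+\lambda^{4s-\frac32}\|\Lambda^{2s+1}U\|_2 .
\]
This is at most $\delta/2$ for $\lambda\le\lambda_0$, where $\lambda_0\le1$ does not depend on $x_0$. Proposition \ref{prop:reg} now gives
\[
\fint_{B_{r\lambda}(x_0)}|u(\lambda^{2s})|^2\le\lambda^{2-4s}\qquad\hbox{for }x_0\in B_1,\ \lambda\le\lambda_0\hbox{ and dyadic }r\le1 .
\]
Letting $r\to0$ proves (\ref{smooth}) with $T=\lambda_0^{2s}$.

If $m=\infty$, decrease $\lambda_0$ so that $\lambda_0^{2s-1}\|u_0\|_{L^\infty(B_2)}\le\delta$. The last assertion of Proposition \ref{prop:reg}, with $\lambda=\lambda_0$, gives $|u|\le\lambda_0^{1-2s}$ in $B_1\times(0,T)$.
\qed

\pf{Proof of Theorem \ref{thm:time}:} i) Repeat the last proof with $U=0$. For $s>\frac34$, (\ref{split}) holds for all $\lambda>0$. Its right side is at most $C\varepsilon^2+4\varepsilon\le\delta^2$ when $\lambda^{4s-3}E\le\varepsilon$ and $\varepsilon$ is small.

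ii) Apply Proposition \ref{prop:ring} with $\xi^b=0$, $d=4$, $\sigma=1$ and $V=Kr^{-2s}$. Since $s>\frac12$, (\ref{param}) holds for small $r$. We obtain $x_r\in B_1$ and $t_r\in[\delta/V,A/V]$ with $|u^r(x_r,t_r)|>\delta V\ge\delta^2/t_r$. The claims on the data follow from (\ref{ringnorm}).
\qed

\section{Proof of Proposition \ref{prop:ring}}

Apply Lemma \ref{lem:dyn} with $\xi_1^0=\xi^b$ and $\xi_2^0=\xi_{V,r,d}$. Write $u=a+v$, where $a=u[\xi_1]$ and $v=u[\xi_2]$, and put
\[
\cI=Vr^3,\qquad \cE=V^2r^3=V\cI,\qquad \beta=r^{1/4}+V^{-1}.
\]
The first two are the orders of the impulse and of the energy of the ring. By (\ref{param}), $\beta\le2K^{-1/4}$. We work on the time interval $[0,A/V]$, and choose first $A$, then $\delta$, then $K$. The constants $C$ may depend on $s,h,\xi^b,d,\sigma$, but not on $A,\delta,K,V,r$.

\medskip\noindent{\bf Step 1. The ring keeps its energy.}
Since $\cI\le1$, Lemma \ref{lem:dyn} gives $\|\xi_1\|_1+\|\xi_1\|_\infty\le C$. By Lemma \ref{lem:static} a),
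\begin{equation}\label{bg}
|a|+|a_\rho/\rho|\le C .
\end{equation}
By (\ref{weak}) and (\ref{zero}), $\frac d{dt}\|\xi_2\|_1=2\int\xi_2a_\rho/\rho\le C\|\xi_2\|_1$. Since $A/V\le A/K$, for large $K$ we get
\begin{equation}\label{mass}
\|\xi_2\|_1\le\cI,\qquad\|\xi_2\|_\infty\le Vr^{-2}.
\end{equation}
Thus Lemma \ref{lem:static} applies to $\xi_2$.

By (\ref{vort}), $\partial_tv+\Lambda^{2s}v=\mathbb P(u\times\omega_2)$. As $v\cdot(v\times\omega_2)=0$, Lemma \ref{lem:static} b) and interpolation yield
\[
\frac12\frac d{dt}\|v\|_2^2\ge-\|\Lambda^sv\|_2^2-\|a\|_\infty\|v\|_2\|\omega_2\|_2\ge-C\cE(r^{-2s}+r^{-1})\ge-\frac{C\cE V}K .
\]
Hence, for large $K$,
\begin{equation}\label{energy}
\|v(t)\|_2^2\ge\frac{c_0}2\,\cE .
\end{equation}
This energy stays near the axis. Indeed, $|v|\le CVr^{1/4}$ where $\rho\ge\sqrt r$, by Lemma \ref{lem:static} a). So parts b) and c) give
\begin{equation}\label{axis}
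\int\min\{\rho,1\}\,|v|^2\le Cr^{1/4}\cE .
\end{equation}

\medskip\noindent{\bf Step 2. The flux of impulse along the axis.}
Fix a smooth $\theta(\rho)$ with $0\le\theta\le1$, $\theta=1$ for $\rho\le1$ and $\theta=0$ for $\rho\ge2$. For $g(z)$ smooth and bounded with all its derivatives, set
\[
Z_g(t)=\int g(z)\theta(\rho)\,\xi_2\,dX .
\]
We claim that
\begin{equation}\label{flux}
\Big|\frac{dZ_g}{dt}-\pi\int g'(z)\,(2v_3^2-|v_\perp|^2)\,dx\Big|\le C_g\beta\cE .
\end{equation}

Use (\ref{weak}) with $\Psi=g\theta$. By (\ref{bg}) and (\ref{mass}), the terms $L_a\Psi$ and $\Lambda^{2s}\Psi$ contribute at most $C_g\cI=C_g\cE/V$. For the remaining term, note that
\[
\curl(v\cdot\nabla v)=J(v_\rho\partial_\rho\xi_2+v_3\partial_z\xi_2).
\]
Hence (\ref{J}) and integration by parts give
\[
\int\xi_2L_v\Psi\,dX=\pi\int v\otimes v:\nabla W\,dx,\qquad W=\curl J\Psi .
\]
This is first obtained for compactly supported $g$, and then in general by dominated convergence. The matrix $\nabla W$ is bounded. For $\rho\le1$ we have $W=(-g'x_1,-g'x_2,2g)$, so that
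\[
v\otimes v:\nabla W=g'(2v_3^2-|v_\perp|^2)-g''\rho\,v_\rho v_3 .
\]
Now (\ref{flux}) follows from (\ref{axis}).

The flux has a sign, up to a small error. Let $0\le\chi\in C_c^\infty(\R)$. Apply Lemma \ref{lem:static} e) to $\chi(z)\xi_2\in\cC$, and use d) to replace $u[\chi\xi_2]$ by $\chi v$. This gives
\begin{equation}\label{positive}
\int\chi^2(2v_3^2-|v_\perp|^2)\ge\frac12\int\chi^2|v|^2-C_\chi r\cE .
\end{equation}

\medskip\noindent{\bf Step 3. If the conclusion fails, the energy is trapped.}
Suppose that $|u|\le\delta V$ in $B_\sigma\times[\delta/V,A/V]$. For large $K$, (\ref{bg}) gives $|v|\le2\delta V$ there. The slab $S=\{|z|\le\sigma/2\}$ is contained in $B_\sigma\cup\{\rho\ge\sigma/2\}$. By Lemma \ref{lem:static} c) and (\ref{axis}), $\int_S|v|^2\le C(\delta+\beta)\cE$ for $t\ge\delta/V$. For $t\le\delta/V$ we use $\|v\|_2^2\le C\cE$. Altogether,
\[
\int_0^{A/V}\!\!\int_S|v|^2\le CA(\delta+\beta)\cI .
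\]
Take $0\le g_+\le1$ with $g_+=0$ for $z\le-\sigma/2$ and $g_+=1$ for $z\ge0$. Then $Z_{g_+}(0)=0$, and (\ref{flux}) gives
\[
Z_{g_+}(t)\le CA(\delta+\beta)\cI .
\]

Next take $g_-(z)=\int_z^\infty\chi^2$, where $0\le\chi\in C_c^\infty(-d-2,-d-1)$ and $\int\chi^2=1$. Again $Z_{g_-}(0)=0$. By (\ref{flux}) and (\ref{positive}), $\frac d{dt}Z_{g_-}\le C\beta\cE$, whence
\[
Z_{g_-}(t)\le CA\beta\cI .
\]

Let $\Sigma=\{-d-2\le z\le0\}$ and $\chi_0=(g_++g_-)\theta$. Then $0\le\chi_0\le1$, $\chi_0=1$ on $\{\rho\le1\}\setminus\Sigma$, and $\|\chi_0\xi_2\|_1\le CA(\delta+\beta)\cI$. Use Lemma \ref{lem:static} b) for $\chi_0\xi_2$, then d), and then (\ref{axis}) for the region $\rho\ge1$. We find
\[
\int_{\R^3\setminus\Sigma}|v|^2\le C\big(A(\delta+\beta)\big)^{7/5}\cE+C\beta\cE .
\]
Given $A$, take $\delta$ small and $K$ large. Then (\ref{energy}) implies
\begin{equation}\label{trap}
\int_\Sigma|v(t)|^2\ge\frac{c_0}4\,\cE,\qquad0\le t\le A/V .
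\end{equation}

\medskip\noindent{\bf Step 4. Trapped energy is impossible.}
Let $g(z)=\int_{-\infty}^z\chi^2$, where now $0\le\chi\in C_c^\infty(\R)$ equals $1$ on $[-d-2,0]$. By (\ref{flux}), (\ref{positive}) and (\ref{trap}), for large $K$,
\[
\frac{dZ_g}{dt}\ge\frac{\pi c_0}8\cE-C\beta\cE\ge\frac{c_0}4\cE .
\]
Thus $Z_g(A/V)\ge\frac14c_0A\cI$. On the other hand, $Z_g\le\|g\|_\infty\cI$ by (\ref{mass}). The function $g$ depends only on $d$, so we may choose $A>4\|g\|_\infty/c_0$ at the outset. This contradiction proves the proposition.
\qed

\section{Proof of Proposition \ref{prop:reg}}

We treat two cases together. Either $u$ is a suitable weak solution, and we put $\kappa=0$ and $b=u$. Or $u=u^\kappa$ with $0<\kappa\le1$, and we put $b=\eta_\kappa*u$. In the second case $u$ is continuous in $L^2$ and smooth for $t>0$, so (\ref{LEI}) holds with equality. All constants below depend only on $s$.

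Since $s\ge\frac34$, interpolation and the Sobolev inequality give
\begin{equation}\label{GN}
\|f\|_3^3\le C\|f\|_2\|f\|_{H^s}^2,\qquad\|f\|_{2q}^2\le C\|f\|_2\|f\|_{H^s},\qquad\|f\|_{q'}\le C\|f\|_{H^s},
\end{equation}
where $q'=\frac6{3-2s}$ is conjugate to $q$. In particular $u,b\in L^3$ and $p\in L^{3/2}$ on $\R^3\times(0,1)$. By a cut-off argument, (\ref{LEI}) therefore extends to smooth $\psi\ge0$ that are bounded with their derivatives. We also recall that
\begin{equation}\label{form}
\langle\Lambda^sf,\Lambda^sg\rangle=\frac{c_s}2\iint\frac{(f(x)-f(y))\cdot(g(x)-g(y))}{|x-y|^{3+2s}}\,dx\,dy .
\end{equation}

\begin{Lemma}\label{lem:weight}
If (\ref{small}) holds and $\delta_0$ is small, then for all $R\ge1$,
\[
\sup_{0\le t\le1}\fint_{B_R}|u|^2\le C\delta^2,\qquad\int_0^1\!\fint_{B_R}|u|^3\le C\delta^3 .
\]
\end{Lemma}

\pf{Proof.} Put $w=u-U$, $v=\varphi w$, $y(t)=\|v\|_2^2$ and $N(t)^2=y(t)+\|\Lambda^sv\|_2^2$. Take $\psi=\varphi^2$ in (\ref{LEI}), and subtract twice the equation tested with $\varphi^2U$. We obtain
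\begin{align}\label{rel}
y(t)+2\int_0^t\langle\Lambda^sw,\Lambda^s(\varphi^2w)\rangle\le y(0)&+\int_0^t\!\!\int(|w|^2b+2pw)\cdot\nabla\varphi^2\nonumber\\
&-2\int_0^t\!\!\int\varphi^2w\cdot(\Lambda^{2s}U+b\cdot\nabla U).
\end{align}

By (\ref{form}),
\[
\langle\Lambda^sw,\Lambda^s(\varphi^2w)\rangle=\|\Lambda^sv\|_2^2-\frac{c_s}2\iint\frac{(\varphi(x)-\varphi(x'))^2}{\varphi(x)\varphi(x')}\,\frac{v(x)\cdot v(x')}{|x-x'|^{3+2s}}\,dx\,dx' .
\]
Since $1/\varphi\ge1$ is $1$-Lipschitz, the first fraction in the integrand is at most $\min\{|x-x'|^2,|x-x'|\}$. The resulting kernel is integrable because $\frac12<s<1$. So the left side of this identity is at least $N^2-Cy$.

We turn to the right side of (\ref{rel}). We have $2q<3$, so Hardy's inequality and (\ref{small}) give $\|\varphi U\|_{2q}+\|\varphi\Lambda^{2s}U\|_2\le C\delta$. As $\kappa\le1$,
\[
\|\varphi b\|_{2q}\le C\|\varphi u\|_{2q}\le C(\|v\|_{2q}+\delta).
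\]
The inequality $2q<3$ also shows that $\varphi^{2q}$ is a Muckenhoupt $A_q$ weight. The Riesz transforms are thus bounded on $L^q(\varphi^{2q}dx)$, see \cite[Chapter V]{St}, and
\[
\|\varphi^2p\|_q\le C\|\varphi b\|_{2q}\|\varphi u\|_{2q}.
\]
Now use $|\nabla\varphi^2|\le2\varphi^3$, H\"older's inequality and (\ref{GN}). The spatial integrals on the right of (\ref{rel}) are bounded by
\[
C(\|v\|_{2q}+\delta)^2\|v\|_{q'}+C\delta\|v\|_2\le C\sqrt y\,N^2+N^2+C\delta^2 .
\]
Consequently, for $0\le t\le1$,
\[
y(t)+\int_0^tN^2\le H(t):=C_1\delta^2+C_1\int_0^ty+C_1\int_0^t\sqrt y\,N^2 .
\]
The function $H$ is continuous and nondecreasing. As long as $C_1\sqrt H\le\frac12$, its last term is at most $H/2$, and Gronwall's inequality gives $H\le2C_1e^{2C_1}\delta^2$. For small $\delta_0$ this bound therefore persists up to $t=1$.

By (\ref{GN}), also $\int_0^1\|v\|_3^3\le C\delta^3$. The lemma follows because $|u|\le2R|v|+\delta$ in $B_R$.
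\qed

\pf{Proof of Proposition \ref{prop:reg}:} Let $t_0=1$, or let $t_0\in(0,1]$ be arbitrary if $|u_0|\le\delta$ in $B_1$. For dyadic $R>0$ put
\[
I_R=(t_0-R^{2s},t_0]\cap(0,\infty),\qquad\ell_R=\min\{R,1\}^{2s},
\]
so that $|I_R|\le\ell_R$. We shall find $M=M(s)$ such that
\begin{equation}\label{ind}
\sup_{I_R}\fint_{B_R}|u|^2\le M\delta^2,\qquad\int_{I_R}\fint_{B_R}|u|^3\le(M\delta^2)^{3/2}\ell_R
\end{equation}
for all dyadic $R\ge\kappa$. For $R\ge1$ this is Lemma \ref{lem:weight}, provided $M$ is large. Let $\kappa\le r\le\frac12$ be dyadic, and assume (\ref{ind}) for all dyadic $R\ge2r$. We prove it for $R=r$.

Let $P_\tau$ be the kernel of $e^{-\tau\Lambda^{2s}}$. By \cite{BG,BJ}, it has integral one and
\begin{equation}\label{heat}
P_\tau(x)\approx\frac\tau{(\tau^{1/2s}+|x|)^{3+2s}},\qquad|\nabla P_\tau(x)|\le\frac C{(\tau^{1/2s}+|x|)^4}.
\end{equation}
Take $\psi=\Gamma(x,t)=P_{t_0+r^{2s}-t}(x)$ in (\ref{LEI}). By (\ref{form}),
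\[
2\langle\Lambda^su,\Lambda^s(\Gamma u)\rangle=\int|u|^2\Lambda^{2s}\Gamma+c_s\iint\Gamma(x,t)\frac{|u(x)-u(x')|^2}{|x-x'|^{3+2s}}\,dx\,dx' .
\]
Moreover $\partial_t\Gamma=\Lambda^{2s}\Gamma$, and $\Gamma\ge cr^{-3}$ on $B_r\times I_r$. Hence the quantity
\[
D=\sup_{I_r}\fint_{B_r}|u|^2+r^{-3}\int_{I_r}\iint_{B_r\times B_r}\frac{|u(x)-u(x')|^2}{|x-x'|^{3+2s}}
\]
satisfies
\begin{equation}\label{D}
D\le C\int|u_0|^2\Gamma(\cdot,0)+C\int_0^{t_0}\Big|\int(|u|^2b+2pu)\cdot\nabla\Gamma\,dx\Big|\,dt .
\end{equation}

The first term is at most $C\delta^2$. Outside $B_1$ this follows from $\Gamma(x,0)\le C|x|^{-3-2s}$ and Lemma \ref{lem:weight} at $t=0$. Inside $B_1$, either $t_0=1$ and $\Gamma(\cdot,0)\le C$, or $|u_0|\le\delta$.

For the second term, choose a smooth $\zeta(x,\tau)$ that equals $1$ for $|x|\le\frac12$, $0\le\tau\le2^{-2s}$, and vanishes for $|x|\ge1$ and for $\tau\ge1$. Put $\zeta_R=\zeta(x/R,(t_0-t)/R^{2s})$. Let $\chi_{2r}=\zeta_{2r}$, and $\chi_R=\zeta_R-\zeta_{R/2}$ for dyadic $R\ge4r$. Then $\sum_{R\ge2r}\chi_R=1$ on $\R^3\times(0,t_0]$. There $\chi_R$ vanishes outside $B_R\times I_R$, and (\ref{heat}) gives
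\[
|\nabla(\chi_R\Gamma)|\le CR^{-4}.
\]

Let $R\ge2r$. Since $R\ge\kappa$, each $L^k(B_R)$ norm of $b$ is bounded by the $L^k(B_{2R})$ norm of $u$. So $b$ satisfies (\ref{ind}) up to a constant factor. In $B_R$ write $p=R_iR_j(1_{B_{2R}}b_iu_j)+p_{\rm far}$. For $t\in I_R$, summing (\ref{ind}) over dyadic shells gives
\[
\mathop{\rm osc}_{B_R}p_{\rm far}\le CR\int_{|x'|>2R}\frac{|b||u|}{|x'|^4}\,dx'\le CM\delta^2 .
\]
Together with the Calder\'on-Zygmund inequality, and with $c_R(t)=p_{\rm far}(0,t)$, this yields
\[
\int_{I_R}\fint_{B_R}|p-c_R(t)|^{3/2}\le C(M\delta^2)^{3/2}\ell_R .
\]
As $\int u\cdot\nabla(\chi_R\Gamma)\,dx=0$, we may replace $p$ by $p-c_R$ in the term containing $\chi_R\Gamma$. The second term in (\ref{D}) is therefore at most
\[
C(M\delta^2)^{3/2}\sum_{R\ge2r}R^{-1}\ell_R\le C(M\delta^2)^{3/2},
\]
where the sum converges because $s>\frac12$. Thus $D\le C\delta^2+C(M\delta^2)^{3/2}$.

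The first inequality of (\ref{GN}) also holds on the unit ball. Rescaled to $B_r$, it gives $\int_{I_r}\fint_{B_r}|u|^3\le CD^{3/2}r^{2s}$. Hence (\ref{ind}) holds for $R=r$ with $M\delta^2$ replaced by $C_2(1+M^{3/2}\delta)\delta^2$, where $C_2$ does not depend on $M$. Choose $M\ge2C_2$, and then $\delta_0\le M^{-3/2}$. This closes the induction.

Evaluating (\ref{ind}) at $t=t_0$ proves the proposition for suitable weak solutions, with $C_0=\sqrt M$. For a Leray solution, fix the radius and let $\kappa=\kappa_j\to0$. The bound is preserved under the weak convergence $u^{\kappa_j}(t_0)\rightharpoonup u(t_0)$.
\qed

\begin{thebibliography}{99}
\small
\bibitem{BP} T. Barker and C. Prange, Localized smoothing for the Navier-Stokes equations and concentration of critical norms near singularities, Arch. Ration. Mech. Anal. 236 (2020).
\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, Trans. Amer. Math. Soc. 95 (1960).
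\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, Comm. Math. Phys. 271 (2007).
\bibitem{BKT} Z. Bradshaw, I. Kukavica and T.-P. Tsai, Existence of global weak solutions to the Navier-Stokes equations in weighted spaces, Indiana Univ. Math. J. 71 (2022).
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math. 35 (1982).
\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier-Stokes equations, arXiv:2511.09556.
\bibitem{CJ} K. Choi and I.-J. Jeong, On vortex stretching for anti-parallel axisymmetric flows, preprint (2021).
\bibitem{CDD} M. Colombo, C. De Lellis and L. De Rosa, Ill-posedness of Leray solutions for the hypodissipative Navier-Stokes equations, Comm. Math. Phys. 362 (2018).
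\bibitem{De} L. De Rosa, Infinitely many Leray-Hopf solutions for the fractional Navier-Stokes equations, Comm. Partial Differential Equations 44 (2019).
\bibitem{FS} H. Feng and V. \v{S}ver\'ak, On the Cauchy problem for axi-symmetric vortex rings, Arch. Ration. Mech. Anal. 215 (2015).
\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, Weak solutions for Navier-Stokes equations with initial data in weighted $L^2$ spaces, Arch. Ration. Mech. Anal. 237 (2020).
\bibitem{JS} H. Jia and V. \v{S}ver\'ak, Local-in-space estimates near initial time for weak solutions of the Navier-Stokes equations and forward self-similar solutions, Invent. Math. 196 (2014).
\bibitem{KMT1} K. Kang, H. Miura and T.-P. Tsai, Short time regularity of Navier-Stokes flows with locally $L^3$ initial data and applications, arXiv:1812.10509.
\bibitem{KMT2} K. Kang, H. Miura and T.-P. Tsai, An $\epsilon$-regularity criterion and estimates of the regular set for Navier-Stokes flows in terms of initial data, arXiv:2006.13145.
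\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v{S}ver\'ak, Liouville theorems for the Navier-Stokes equations and applications, Acta Math. 203 (2009).
\bibitem{KO} H. Kwon and W. S. O\.za\'nski, Local regularity of weak solutions of the hypodissipative Navier-Stokes equations, arXiv:2010.12105.
\bibitem{La} H. Lamb, Hydrodynamics, 6th edition, Cambridge University Press, 1932.
\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934).
\bibitem{Li} J. Li, Global existence of uniformly locally energy solutions for the incompressible fractional Navier-Stokes equations, arXiv:1901.03658.
\bibitem{MB} A. Majda and A. Bertozzi, Vorticity and Incompressible Flow, Cambridge University Press, 2002.
\bibitem{RWW} W. Ren, Y. Wang and G. Wu, Partial regularity of suitable weak solutions to the multi-dimensional generalized magnetohydrodynamics equations, Commun. Contemp. Math. 18 (2016).
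\bibitem{Sa} P. G. Saffman, The velocity of viscous vortex rings, Stud. Appl. Math. 49 (1970).
\bibitem{St} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{TX} G. Tang and S. Xiong, Positive-regularity norm inflation for the 3D hypodissipative Navier-Stokes equations, arXiv:2607.24635.
\bibitem{TY} L. Tang and Y. Yu, Partial regularity of suitable weak solutions to the fractional Navier-Stokes equations, Comm. Math. Phys. 334 (2015).
\bibitem{Ta} T. Tao, Localisation and compactness properties of the Navier-Stokes global regularity problem, Anal. PDE 6 (2013).
\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, J. Appl. Math. Mech. 32 (1968).
\end{thebibliography}

\end{document}
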